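\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\ad}{\operatorname{ad}}
\title[Rigidity characters and Jantzen sums]{Rigidity characters of the Grothendieck-Teichm\"uller group and the Jantzen sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e.} Pour toute alg\`ebre de Lie simple d\'eploy\'ee, nous calculons le d\'eterminant de l'action de $GT_1(\kk)$ sur les espaces de multiplicit\'es des produits tensoriels. C'est un produit fini de facteurs Gamma, dont les exposants se lisent sur la formule de sommation de Jantzen. En multiplicit\'e un, on obtient tous les caract\`eres de rigidit\'e.

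\bigskip

\noindent{\bf Abstract.} Let $\g$ be a split simple Lie algebra over a field $\kk$ of characteristic 0. The rigidity of the Yang-Baxter representations of the braid groups makes $GT_1(\kk)$ act on the spaces $\Hom_\g(V_\nu,V_\la\otimes V_\mu)[[h]]$. We compute the determinant of this action for every $\g$ and all $\la,\mu,\nu$. It is a finite product of Gamma factors, with integer exponents read off from the Jantzen sum formula. In multiplicity one this gives all the rigidity characters, which Marin had determined for the Iwahori-Hecke algebra of type A. We deduce closed formulas for minuscule modules, for $\mathfrak{sl}_2$ and for the Birman-Wenzl-Murakami algebra.

\section{Introduction}

A Drinfeld associator $\Phi$ converts representations of the infinitesimal braids into representations $R$ of the braid group $B_n$ over $K=\kk((h))$. The group $GT_1(\kk)$ permutes the associators, hence these representations \cite{D2}. Marin \cite{M1} calls an absolutely irreducible $R$ \emph{GT-rigid} if every $g.R$ is isomorphic to $R$. The relation $g.R=Q_R(g)^{-1}R\,Q_R(g)$ then defines a projective representation $Q_R$ of $GT_1(\kk)$. He determines when $Q_R$ is trivial, and shows that it is diagonal when $R$ is \emph{aggregating}, that is, when the Jucys-Murphy elements generate the diagonal matrices. For the Iwahori-Hecke algebra of type A he proves that the resulting \emph{rigidity characters} are explicit monomials in a sequence of characters $\chi_d$, $d\geq2$ (\cite{M1}, Th\'eor\`eme C).

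The Hecke algebra corresponds to the vector representation of $\mathfrak{sl}_N$. Marin points out that every simple Lie algebra provides GT-rigid representations, those of Yang-Baxter type. Beyond the Hecke algebra, he computes the characters of one representation of the Birman-Wenzl-Murakami (BMW) algebra up to degree 5. Our aim is to treat all the finite-dimensional irreducible modules of all simple Lie algebras, to all orders.

Several related cases are known. The Burau characters are taken up again in \cite{M2}. Furusho \cite{Fu} evaluates associators on the $2\times2$ matrices of the hypergeometric equation by means of their Gamma functions. Determinants of hypergeometric integrals are expressed by Gamma values in \cite{MTV,MV}. At rational level, Belkale, Fakhruddin and Mukhopadhyay \cite{BFM} attach motives to the multiplicity spaces and deform the representation ring by their Hodge polynomials. They write the motives for the vector representation of $\mathfrak{sl}_N$ as products of Beta motives, and pose the computation of their ring for general $\g$ as a problem (see \cite{BF} for the weights of these motives). Finally, the recent proof of the Deligne-Drinfeld conjecture \cite{OA,Wi} implies that every algebraic additive character of $GT_1$ is a combination of coefficients of the series $\log\Gamma_g$ below. It does not say which combinations occur, and we do not use it.

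\medskip

For $g\in GT_1(\kk)$, written as a series in $x,y$, let $(g|w)$ be the coefficient of the word $w$ and put
$$
\Gamma_g(s)=\exp\Big(-\sum_{n\geq2}(g|x^{n-1}y)\frac{s^n}{n}\Big),\qquad \Gamma_j(g)=\Gamma_g(jh).
$$
The $\Gamma_j$ are characters of $GT_1(\kk)$. Marin's characters are
$$\chi_d=\Gamma_d^2/(\Gamma_{d-1}\Gamma_{d+1}),$$
up to the substitution $h\mapsto2h$ which we omit throughout (see 4.2).

Normalize the invariant form of $\g$ by $(\al,\al)=2d_\al$, with $d_\al=1$ for the short roots. Let $\rho$ be the half-sum of the positive roots, and let $[\la]$ be the character given by Weyl's formula, for an arbitrary integral weight $\la$. For $j\geq1$ define a linear endomorphism $J_j$ of the representation ring by
$$
J_j[\la]=\sum_{\al>0}\ \sum_{\substack{0<k<\langle\la+\rho,\al^\vee\rangle\\ d_\al k=j}}[\la-k\al]\qquad(\la\text{ dominant}).
$$
If each term is weighted by the $p$-adic valuation of $k$, the sum over $j$ is, up to sign, the right-hand side of Jantzen's sum formula (\cite{Ja}, II.8.19). Define integers $e_j(\la,\mu,\nu)$ by
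$$
\sum_\nu e_j(\la,\mu,\nu)[\nu]=(J_j[\la])\,[\mu]+[\la]\,(J_j[\mu])-J_j([\la][\mu]).
$$
Let $H_{\la\mu}^\nu=\Hom_\g(V_\nu,V_\la\otimes V_\mu)$. The Yang-Baxter representation $R$ attached to $\Phi,\mu,\nu,n$ has underlying space $\Hom_\g(V_\nu,V_\mu^{\otimes n})$. This is the direct sum, over the \emph{paths} $T=(\mu=\la^1,\la^2,\dots,\la^n=\nu)$, of the spaces $\bigotimes_iH_{\la^i\mu}^{\la^{i+1}}$. We only consider paths for which this space is nonzero.

\begin{THA}
Fix $\g$ and $\Phi$. There are linear representations $\Omega_{\la\mu}^\nu$ of $GT_1(\kk)$ on the modules $H_{\la\mu}^\nu[[h]]$ with the following properties.
\begin{itemize}
\item[(i)] Every Yang-Baxter representation satisfies $g.R=Q(g)^{-1}R\,Q(g)$, where $Q=\bigoplus_T\bigotimes_i\Omega_{\la^i\mu}^{\la^{i+1}}$.
\item[(ii)] For all dominant $\la,\mu,\nu$,
$$\det\Omega_{\la\mu}^\nu=\prod_{j\geq1}\Gamma_j^{\,e_j(\la,\mu,\nu)}.$$
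\end{itemize}
\end{THA}

Part (i) rests on a theorem of Drinfeld, and the new assertion is (ii). No aggregation or irreducibility is assumed. In higher multiplicity we obtain the determinant only. In multiplicity one, the determinant is the whole representation.

\begin{THB}
Suppose that the spaces $H_{\la^i\mu}^{\la^{i+1}}$ along the paths have dimension $1$, which is the case if the weights of $V_\mu$ have multiplicity $1$. Then $Q$ is diagonal, with entries
$$\chi_T=\prod_{i,j}\Gamma_j^{\,e_j(\la^i,\mu,\la^{i+1})}.$$
The quotients $\chi_T/\chi_{T'}$ are explicit monomials in the $\chi_d$, $d\geq2$. Every rigidity character of an aggregating GT-rigid subrepresentation of $R$ is such a quotient. If $\mu$ is minuscule, $\ga$ is a weight of $V_\mu$ and $\la+\ga$ is dominant, then
$$
\Omega_{\la\mu}^{\la+\ga}=\prod_{\al>0,\ \langle\ga,\al^\vee\rangle=-1}\frac{\Gamma_{(\la+\rho,\al)}}{\Gamma_{(\la+\rho,\al)-d_\al}}.
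$$
\end{THB}

The vector representation of $\mathfrak{sl}_N$ gives back Marin's monomials. The theorem also covers the symmetric and exterior powers in type A, the vector and spin representations of the other classical types, and the modules of dimensions $27$, $56$, $7$ of $E_6$, $E_7$, $G_2$. Interpolating in the rank settles the other family singled out in \cite{M1}.

\begin{THC}
The rigidity characters of all the irreducible representations of the generic BMW algebra are given by the closed formulas of Proposition \ref{bmw}.
\end{THC}

The logarithms of the determinants define a first order deformation of the representation ring, analogous to the deformation of \cite{BFM}. We show that a deformation which is polynomial in the highest weights is determined by very little data, and we exhibit one with the right data. Section 2 contains the preliminaries and Section 3 the study of these deformations. Theorem A is proved in 4.3, Theorem B in 5.1 and 5.2, and Theorem C in 5.3. Two computations special to $G_2$ are left to the appendix.

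\section{Preliminaries}

\subsection{Associators and Gamma functions}
We follow the conventions of \cite{M1}, and write $f(u,v)\in GT_1(\kk)$ as $g(x,y)=f(e^x,e^y)$. The elements of $GT_1(\kk)$ and of the set $\Ass_1(\kk)$ of associators are exponentials of Lie series without linear term. The formula $g.\Phi=g(\Phi x\Phi^{-1},y)\Phi$ defines a free and transitive left action of $GT_1(\kk)$ on $\Ass_1(\kk)\neq\emptyset$ \cite{D2}.

Modulo the second derived algebra, write $\log\Phi=c_\Phi(\ad x,\ad y)[x,y]$ with $c_\Phi\in\kk[[X,Y]]$. Put $\vp_\Phi(s)=-\sum_{n\geq2}(\Phi|x^{n-1}y)s^n/n$. By a theorem of Deligne-Terasoma and Enriquez (\cite{En}, Cor.~0.4), the even part of $\vp_\Phi$ does not depend on $\Phi$, and
\begin{equation}\label{beta}
1+XYc_\Phi(X,Y)=\exp\big(\vp_\Phi(X)+\vp_\Phi(Y)-\vp_\Phi(X+Y)\big).
\end{equation}
The left-hand side is the abelianization of the sum of $1$ and of the terms of $\Phi$ ending in $y$. Comparing the terms of degree $1$ in $y$ gives $\vp_{g.\Phi}-\vp_\Phi=\log\Gamma_g$. Thus $\log\Gamma_g$ is an odd series, additive in $g$.

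\subsection{Weights and characters}
Let $P$ be the weight lattice and $W$ the Weyl group. Let $\al_i$ and $\om_i$, $1\leq i\leq r$, be the simple roots and the fundamental weights. We write $\xi_\al=\langle\xi,\al^\vee\rangle$, and $m_\mu(\ga)$ for the multiplicity of $\ga$ in $V_\mu$. In $\Lambda=\kk[P]$ put
$$
\Alt(\xi)=\sum_w\varepsilon(w)e^{w\xi},\qquad\delta=\Alt(\rho)=e^\rho\prod_{\al>0}(1-e^{-\al}),
$$
so that $[\la]=\Alt(\la+\rho)/\delta$. The representation ring $\Lambda^W$ is the polynomial ring in the $[\om_i]$. The element $\delta$ is squarefree, and its Newton polytope is $\Pi=\operatorname{conv}(W\rho)$.

If $\xi=\la+\rho$ with $\la$ dominant and $0<k<\xi_\al$, then $\xi-k\al$ lies strictly between $\xi$ and $s_\al\xi$. Hence $[\la-k\al]$ is $0$ or $\pm[\la']$ with $\la'$ dominant and $\la'<\la$.

\subsection{Twists}
Let $U=U\g$ and let $t\in\g\otimes\g$ be the Casimir tensor. We also write $\Phi$ for $\Phi(ht_{12},ht_{23})\in U^{\otimes3}[[h]]$. With $Y_i=t_{1i}+\dots+t_{i-1,i}$ and $s_i$ the transposition of two factors, the Yang-Baxter representation is
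$$
R(\sigma_i)=\Phi(hY_i,ht_{i,i+1})^{-1}\,s_i\,e^{ht_{i,i+1}/2}\,\Phi(hY_i,ht_{i,i+1}).
$$
Replacing $\Phi$ by $g.\Phi$ gives $g.R$ (\cite{M1}, \S3.1).

A \emph{twist} is a symmetric $\g$-invariant element $\Omega\equiv1\bmod h$ of $U^{\otimes2}[[h]]$. It acts on each $H_{\la\mu}^\nu[[h]]$. We put
$$\Phi^\Omega=(\Omega_{23}\Omega_{1,23})^{-1}\,\Phi\,\Omega_{12}\Omega_{12,3}.$$
A \emph{rescaling} multiplies the operator on each $H_{\la\mu}^\nu[[h]]$ by the scalar $\exp(\eta(\nu)-\eta(\la)-\eta(\mu))$, for some function $\eta$ from dominant weights to $h\kk[[h]]$.

\begin{lemma}\label{twist}
For each $g$ there is a twist $\Omega_g$ with $g.\Phi=\Phi^{\Omega_g}$. Any two choices differ by a rescaling, and so do $\Omega_g\Omega_{g'}$ and $\Omega_{gg'}$. The operators $\Omega_g$, and all their rescalings, satisfy the identity of Theorem A (i).
\end{lemma}

\begin{proof}
Existence is Drinfeld's theorem that the associativity constraint compatible with $e^{ht/2}$ is unique up to a symmetric invariant twist (\cite{D2}, Theorem A; see also \cite{LM}).

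If two choices agree modulo $h^n$, their difference in degree $n$ is a symmetric invariant $2$-cocycle of the coalgebra $U$. The cohomology in degree 2 is $\bigwedge^2\g$, by antisymmetrization (\cite{D1}, \S2). So this difference is $\Delta(z)-z\otimes1-1\otimes z$, and $z$ can be taken central by complete reducibility. Multiplying a twist by $\Delta(c)(c\otimes c)^{-1}$, with $c=\exp(h^nz)$, is a rescaling which does not change $\Phi^\Omega$. Uniqueness follows by induction on $n$.

Since $\Omega_{12}\Omega_{12,3}$ commutes with $t_{12}$ and $\Omega_{23}\Omega_{1,23}$ with $t_{23}$, we have $g.(\Phi^\Omega)=(g.\Phi)^\Omega$. Also $(\Phi^\Omega)^{\Omega'}=\Phi^{\Omega\Omega'}$. Therefore $gg'.\Phi=\Phi^{\Omega_g\Omega_{g'}}$.

Finally, $Q(g)$ is the product of the commuting operators $\Omega_{1\dots i,i+1}$. As $\Omega_{23}\Omega_{1,23}$ also commutes with the transposition $(23)$, the operator $(g.R)(\sigma_i)$ is the conjugate of $R(\sigma_i)$ by $\Omega_{1\dots i-1,i}\Omega_{1\dots i,i+1}$. The other factors of $Q(g)$ commute with $R(\sigma_i)$. A rescaling multiplies $Q(g)$ by a scalar.
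\end{proof}

\section{Cocycles of the representation ring}

\subsection{Generalities}
Let $\mathcal D$ be the algebra of operators on $\Lambda$ of the form
$$E:e^\xi\mapsto\sum_\ga p_\ga(\xi)e^{\xi+\ga},$$
where the sum is finite and the $p_\ga$ are polynomials. The \emph{order} of $E$ is the largest degree of the $p_\ga$, and its \emph{support} is the set of $\ga$ with $p_\ga\neq0$. The operators of order $0$ are the multiplications by elements of $\Lambda$. An element of $\mathcal D$ which kills $\delta\Lambda^W$ is zero, as one sees by applying it to $\Alt(\xi)$ with $\xi$ far from the walls.

\begin{defi}
A \emph{polynomial cocycle} is a symmetric bilinear map $\tau:\Lambda^W\times\Lambda^W\to\Lambda^W$ such that
\begin{equation}\label{cocycle}
\tau(a,b)c+\tau(ab,c)=a\tau(b,c)+\tau(a,bc),
\end{equation}
and such that $\delta\tau(a,b)=E_b(\delta a)$ for operators $E_b\in\mathcal D$ of bounded order, the support of $E_{[\mu]}$ consisting of weights of $V_\mu$.
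\end{defi}

The $E_b$ are unique, hence commute with $W$. If $p_{\mu,\ga}$ are the coefficients of $E_{[\mu]}$, we thus have
\begin{equation}\label{pieri}
\tau([\la],[\mu])=\sum_\ga p_{\mu,\ga}(\la+\rho)\,[\la+\ga].
\end{equation}
If all the $E_b$ have order $0$, then $E_1$ is a constant and $E_b=\tau(1,b)=\tau(b,1)=bE_1$. In that case $\tau(a,b)=E_1ab$.

For a linear endomorphism $F$ of $\Lambda^W$ put $dF(a,b)=F(ab)-F(a)b-aF(b)$. This is symmetric and satisfies (\ref{cocycle}). For a polynomial $z$, let $\hat z$ be the endomorphism $[\la]\mapsto z(\la+\rho)[\la]$, for $\la$ dominant. If $z$ is $W$-invariant, $d\hat z$ is a polynomial cocycle with $E_b=[z,b]-\hat z(b)$, where $z$ acts by $e^\xi\mapsto z(\xi)e^\xi$.

For $\om=\om_i$ and $\al=\al_i$, we attach to $\tau$ the polynomial
$$
D_i(\xi)=p_{\om,\om-\al}(\xi)+p_{\om,\om}(\xi+\om-\al)-p_{\om,\om}(\xi)-p_{\om,\om-\al}(\xi+\om).
$$
It compares the two ways from $\la$ to $\la+2\om-\al$, and it vanishes for $\tau=d\hat z$. In type $G_2$, with $\al_1$ short, we also consider the condition
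\begin{itemize}
\item[(G)] for all $n\geq0$, the coefficient of $[n\om_2]$ in $\tau([n\om_2],[\om_1])$ is zero.
\end{itemize}
As $H_{n\om_2,\om_1}^{n\om_2}=0$ (see the appendix), it holds for $\tau=d\hat z$.

\subsection{Jantzen cocycles}
Let $\vp$ be an odd polynomial in one variable. Put
$$
\vp_\al(n)=\vp(d_\al n),\qquad u(\xi)=\frac12\sum_{\al>0}\vp_\al(\xi_\al),\qquad F_\vp=\hat u-\sum_j\vp(j)J_j.
$$
Let $f_{\mu,\ga}$ be the coefficient of $e^\ga$ in $F_\vp[\mu]$.

\begin{prop}\label{model}
The map $dF_\vp$ is a polynomial cocycle, with
\begin{multline}\label{coeff}
p_{\mu,\ga}(\xi)=m_\mu(\ga)\big(u(\xi+\ga)-u(\xi)\big)-f_{\mu,\ga}\\
+\sum_{\al>0}\sum_{k\geq1}m_\mu(\ga+k\al)\big(\vp_\al(\xi_\al+\ga_\al+k)-\vp_\al(\xi_\al-k)\big).
\end{multline}
It satisfies (G) in type $G_2$, and for $\al=\al_i$
\begin{equation}\label{D}
D_i(\xi)=2\vp_\al(\xi_\al)-\vp_\al(\xi_\al+1)-\vp_\al(\xi_\al-1).
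\end{equation}
\end{prop}

\begin{proof}
Consider the formal sums supported in finitely many translates of the negative root cone. On them define $X=\sum_{\al>0}X_\al$ by
$$
X_\al e^\xi=\tfrac12\vp_\al(\xi_\al)e^\xi+\sum_{k\geq1}\big(\vp_\al(\xi_\al-k)-\vp_\al(k)\big)e^{\xi-k\al}.
$$
Suppose that $\xi_\al=n>0$. Since $\vp$ is odd, the terms beyond $e^{s_\al\xi}$ cancel in $X_\al(e^\xi-e^{s_\al\xi})$, and what remains is
$$
X_\al(1-s_\al)e^\xi=(1-s_\al)\Big(\tfrac12\vp_\al(n)e^\xi-\sum_{0<k<n}\vp_\al(k)e^{\xi-k\al}\Big).
$$
For $\xi=\la+\rho$ with $\la$ dominant, apply this to each term of
$$\Alt(\xi)=\sum_{w^{-1}\al>0}\varepsilon(w)(1-s_\al)e^{w\xi},$$
sum over $\al$, and reindex by $\beta=w^{-1}\al$. The result is $X(\delta[\la])=\delta F_\vp[\la]$. Hence $\delta\,dF_\vp(a,b)=E_b(\delta a)$ with $E_b=[X,b]-F_\vp(b)$. Expanding the commutator gives (\ref{coeff}).

Suppose that $\ga$ is not a weight of $V_\mu$. Then $f_{\mu,\ga}=0$ by 2.2. The weights of the form $\ga+k\al$ form an unbroken string, so either none or all of them have $k\geq1$. In the second case the involution $k\mapsto-\ga_\al-k$ preserves $m_\mu(\ga+k\al)$ and exchanges the two values of $\vp_\al$ in (\ref{coeff}). So $p_{\mu,\ga}=0$, and $dF_\vp$ is a polynomial cocycle.

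For $\mu=\om_i$, the double sum in (\ref{coeff}) is empty if $\ga=\om_i$. It equals $\vp_\al(\xi_\al)-\vp_\al(\xi_\al-1)$ if $\ga=\om_i-\al$ with $\al=\al_i$. The other terms cancel in $D_i$, whence (\ref{D}). Condition (G) is checked in 6.1.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{unique}
Let $\tau$ be a polynomial cocycle with $D_i=0$ for all $i$, satisfying (G) if $\g$ has type $G_2$. Then $\tau=d\hat z$ for a $W$-invariant polynomial $z$.
\end{prop}

\begin{proof}
We argue by induction on a bound $m$ for the orders of the $E_b$. If $m=0$ we take $z=-E_1$. Let $m\geq1$. Denote by $\mathcal P_m$ the space of homogeneous polynomials of degree $m$ in $\xi$, and by $\bar E_b\in\Lambda\otimes\mathcal P_m$ the part of degree $m$ of $E_b$. It is $W$-invariant. We write $\bar E_i$ for $\bar E_{[\om_i]}$. Let $\partial_\ga$ be the derivative in $\xi$ along $\ga$, and put $\nabla_i=\sum_\ga m_{\om_i}(\ga)e^\ga\partial_\ga$. These $\Lambda$-linear operators commute.

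\smallskip
\emph{Step 1: a potential.} Equation (\ref{cocycle}) says that $E_cb+cE_b=E_{bc}+\tau(b,c)$ in $\mathcal D$. In degree $m$ this gives $\bar E_{bc}=b\bar E_c+c\bar E_b$. So the order drops as soon as all the $\bar E_i$ vanish. By symmetry of $\tau$ it also gives $[E_c,b]=[E_b,c]$. In degree $m-1$ we obtain
\begin{equation}\label{closed}
\nabla_i\bar E_j=\nabla_j\bar E_i.
\end{equation}
The determinant of the $\nabla_i$ in the basis $(\partial_{\om_j})$ is anti-invariant with highest term $e^\rho$, so it equals $\delta$. By (\ref{closed}) and the Poincar\'e lemma in $\xi$, there is a unique $G\in\Lambda\otimes\mathcal P_{m+1}$ such that
\begin{equation}\label{pot}
\nabla_iG=\delta\bar E_i\qquad(1\leq i\leq r).
\end{equation}
It is anti-invariant. By Cramer's rule, each $\partial_{\om_j}G$ is a determinant whose $i$-th row is supported on the weights of $V_{\om_i}$. Hence $G$ is supported in $\Pi$, and $e^{-\rho}G$ in the root lattice.

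\smallskip
\emph{Step 2: the vertices.} Let $z$ be the coefficient of $e^\rho$ in $G$. By (\ref{pot}), the coefficient of $e^{\om_j}$ in $\bar E_j$ is $\partial_{\om_j}z$. Fix $i$, and put $\om=\om_i$, $\al=\al_i$, $s=s_\al$. For $j\neq i$, the reflection $s$ fixes $\om_j$, hence it fixes $\partial_{\om_j}z$. So $\partial_{\om_j}(z-sz)=0$, and $z-sz=c\,\xi_\al^{m+1}$ for some $c\in\kk$. The coefficient of $e^{\om-\al}=e^{s\om}$ in $\bar E_i$ is $\partial_{s\om}(sz)$. The part of degree $m-1$ of $D_i$ is therefore
$$\partial_\om\partial_{s\om}(z-sz)=-c\,m(m+1)\,\xi_\al^{m-1},$$
and $c=0$. Thus $z$ is $W$-invariant.

Replacing $\tau$ by $\tau-d\hat z$ preserves the hypotheses and replaces $G$ by $G-\delta z$. We may therefore assume that the coefficients of $G$ at the vertices of $\Pi$ are zero. It remains to prove that $G=0$. The case where $\g$ has type $G_2$ and $m=2$ is treated in 6.2, and we now exclude it.

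\smallskip
\emph{Step 3: restriction to a wall.} Extend scalars to an algebraic closure $\bar\kk$, and view $G$ as a $\mathcal P_{m+1}$-valued function on the torus $\operatorname{Spec}\Lambda$. Let $q$ be a point of the wall $e^\al=1$ lying on no other wall. It is fixed by $s_\al$, so each $\nabla_i(q)$ is the derivative along a vector of the hyperplane $\xi_\al=0$. These vectors span the hyperplane, because their determinant $\delta$ has a simple zero at $q$. By (\ref{pot}), $G(q)$ is then a multiple of $\xi_\al^{m+1}$. By density this holds on the whole wall.

Anti-invariance gives $s_\al G(q)=-G(q)$. So if $m$ is odd, $G$ vanishes on all the walls.

\smallskip
\emph{Step 4: the case of even $m$.} View $G'=e^{-\rho}G$ as a function on the adjoint torus. Let $\al$ be a simple root. Its wall $T_\al$ in the adjoint torus is itself a torus, and $G'|_{T_\al}=g_\al\,\xi_\al^{m+1}$ for a Laurent polynomial $g_\al$. Let $\pi_\al$ be the restriction to $T_\al$ of $\prod_{\beta>0,\beta\neq\al}(1-e^{-\beta})$. We claim that $\pi_\al$ divides $g_\al$.

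Let $Z$ be an irreducible component of the zero set of $\pi_\al$, and $\Psi$ the set of positive roots $\beta$ with $e^\beta=1$ on $Z$. Since $Z$ has codimension 2 in the adjoint torus, $\Psi$ lies in a plane. So $|\Psi|\leq4$, except in type $G_2$ where $|\Psi|\leq6$. In all the cases under consideration $|\Psi|\leq m+2$. The $(m+1)$-th powers of at most $m+2$ pairwise non-proportional linear forms in two variables are linearly independent. Hence there is a linear form $\ell$ on $\mathcal P_{m+1}$ with $\ell(\xi_\al^{m+1})=1$ and $\ell(\xi_\beta^{m+1})=0$ for $\beta\in\Psi\setminus\{\al\}$. By Step 3, $\ell(G')$ is divisible by $\prod_{\beta\in\Psi\setminus\{\al\}}(1-e^{-\beta})$. It restricts to $g_\al$ on $T_\al$. So $g_\al$ vanishes along $Z$ at least to the order of $\pi_\al$, which proves the claim.

The polytope $\Pi-\rho$ is the sum of the segments $[-\beta,0]$, $\beta>0$. Its projection along $\al$ is the Newton polytope of $\pi_\al$, and it contains that of $g_\al$. Newton polytopes add under multiplication, so $g_\al/\pi_\al$ is a constant. The constant term of $\pi_\al$ is $1$, because $\al$ is simple. The constant term of $g_\al$ is $0$, because the only weights $\rho+k\al$, $k\in\mathbb Z$, in $\Pi$ are the vertices $\rho$ and $\rho-\al$. Hence $g_\al=0$. By anti-invariance, $G$ again vanishes on all the walls.

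\smallskip
In both cases $\delta$ divides $G$. Comparing Newton polytopes, $G=\delta z'$ with $z'\in\mathcal P_{m+1}$. The coefficient of $e^\rho$ is zero, so $G=0$. Thus all the $\bar E_i$ vanish, and the induction hypothesis applies.
\end{proof}

\section{Action of $GT_1(\kk)$ on the multiplicity spaces}

Fix $g\in GT_1(\kk)$ and a twist $\Omega=\Omega_g$ as in Lemma \ref{twist}. Put $\theta=\log\Omega$, $\vp(s)=\log\Gamma_g(hs)$ and
$$
\tau([\la],[\mu])=\sum_\nu\operatorname{tr}(\theta\,|\,H_{\la\mu}^\nu)\,[\nu]=\sum_\nu\log\det(\Omega\,|\,H_{\la\mu}^\nu)\,[\nu].
$$
The results of Section 3 will be applied to the coefficient of each power of $h$. We write $M_\la$ for the Verma module and $v_\la$ for its highest vector.

\subsection{Traces}

\begin{lemma}\label{poly}
Each coefficient of $\tau$ is a polynomial cocycle, and satisfies (G) in type $G_2$.
\end{lemma}

\begin{proof}
The map $\tau$ is symmetric because $\Omega$ is. On the multiplicity spaces of $V_\la\otimes V_\mu\otimes V_\kappa$, both $\Phi$ and $g.\Phi$ are exponentials of sums of commutators, so they have determinant $1$. Hence $\Omega_{12}\Omega_{12,3}$ and $\Omega_{23}\Omega_{1,23}$ have the same determinant there. This is (\ref{cocycle}). Condition (G) holds because the multiplicity space concerned is zero.

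Let $\vartheta\in(U\otimes U)^\g$ be a coefficient of $\theta$. For $M$ in the category $\mathcal O$, let $\operatorname{Tr}(M)$ be the sum over all weights $\zeta$ of $\operatorname{tr}(\vartheta|(M\otimes V_\mu)_\zeta)\,e^\zeta$. It is additive in exact sequences, and $\operatorname{Tr}(V_\la)$ is the corresponding coefficient of $\tau([\la],[\mu])$.

The module $M_\la\otimes V_\mu$ is free over $U\mathfrak n_-$ on $v_\la\otimes V_\mu$, so its $\mathfrak n_-$-coinvariants are identified with $V_\mu$. The map $\vartheta$ is $U\mathfrak n_-$-linear and preserves weights, so its matrix is block triangular. It follows that
$$\delta\operatorname{Tr}(M_\la)=\sum_\ga p_\ga(\la+\rho)\,e^{\la+\rho+\ga},$$
where $p_\ga(\la+\rho)$ is the trace on the coinvariants of weight $\la+\ga$. By the PBW theorem, $\vartheta(v_\la\otimes v)=\sum_iq_i(\la)\,a_iv_\la\otimes b_iv$. Here $a_i\in U\mathfrak n_-$, $b_i\in U$ and the polynomials $q_i$ depend only on $\vartheta$. On the coinvariants $\vartheta$ acts by $\sum q_i(\la)S(a_i)b_i$, with $S$ the antipode. So the $p_\ga$ are polynomials of degree bounded independently of $\mu$, and they vanish unless $\ga$ is a weight of $V_\mu$.

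Let $E\in\mathcal D$ have coefficients $p_\ga$. In the Grothendieck group of $\mathcal O$ we have $V_\la=\sum_w\varepsilon(w)M_{w(\la+\rho)-\rho}$. Hence $\delta\operatorname{Tr}(V_\la)=E(\delta[\la])$.
\end{proof}

\subsection{The first level}

\begin{lemma}\label{level}
The polynomials $D_i$ of $\tau$ are given by (\ref{D}).
\end{lemma}

\begin{proof}
Put $\al=\al_i$ and $\om=\om_i$. For any weights $\la,\mu$, let $\theta^0(\la,\mu)$ be the eigenvalue of $\theta$ on the highest vector of $M_\la\otimes M_\mu$. If $(\la_\al,\mu_\al)\neq(0,0)$, let $\theta^1(\la,\mu)$ be its eigenvalue on the line of singular vectors of weight $\la+\mu-\al$. The function $\theta^0$ is symmetric. Evaluating $g.\Phi=\Phi^\Omega$ on a highest vector gives
\begin{equation}\label{cartan}
\theta^0(\la,\mu)+\theta^0(\la+\mu,\kappa)=\theta^0(\mu,\kappa)+\theta^0(\la,\mu+\kappa).
\end{equation}
In particular $\theta^0(\la,0)$ does not depend on $\la$.

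Let $\la$ be dominant and far from the walls, $a=(\la,\al)$ and $b=(\om,\al)$. The weight space $\la+\om-\al$ of $M_\la\otimes M_\om\otimes M_0$ has a basis $f_1,f_2,f_3$, obtained by applying the Chevalley generator $f_\al$ to one factor of the highest vector. Invariant operators preserve the line spanned by $f_1+f_2+f_3$, and we pass to the quotient. In the basis $(f_3,f_1)$,
$$
x:=t_{12}-(\la,\om)=\begin{pmatrix}0&-a\\0&-a-b\end{pmatrix},\qquad
y:=t_{23}=\begin{pmatrix}-b&0\\0&0\end{pmatrix}.
$$
These matrices are triangular, so $\Phi$ acts by $1+h^2c_\Phi(X,Y)[x,y]$, with $X=h(a+b)$ and $Y=-hb$. Let $w=bf_1-af_2=af_3+(a+b)f_1$. As $[x,y]f_1=-abf_3$, the $f_3$-coordinate of $\Phi w$ is $a(1+XYc_\Phi(X,Y))$. By (\ref{beta}), replacing $\Phi$ by $g.\Phi$ multiplies it by $\exp(\vp(a+b)-\vp(a)-\vp(b))$.

On the other hand, $w$ is the tensor product of a singular vector of $M_\la\otimes M_\om$ by $v_0$. So it is an eigenvector of $\Omega_{12}\Omega_{12,3}$. The operator $\Omega_{23}\Omega_{1,23}$ commutes with $y$, so it is diagonal in the basis $(f_3,f_1)$. Moreover $f_3$ is the tensor product of $v_\la$ by a singular vector of $M_\om\otimes M_0$. Taking logarithms of the two eigenvalues, we get
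$$
\theta^1(\la,\om)+\theta^0(\la+\om-\al,0)-\theta^1(\om,0)-\theta^0(\la,\om-\al)=\vp(a+b)-\vp(a)-\vp(b).
$$
Subtract the same identity for $\la+\om$. By (\ref{cartan}) and symmetry,
$$\theta^0(\la+\om,\om-\al)-\theta^0(\la,\om-\al)=\theta^0(\la+\om-\al,\om)-\theta^0(\la,\om).$$
We obtain
$$
\theta^1(\la,\om)+\theta^0(\la+\om-\al,\om)-\theta^0(\la,\om)-\theta^1(\la+\om,\om)=2\vp(a+b)-\vp(a+2b)-\vp(a).
$$
By (\ref{pieri}) the left-hand side is $D_i(\xi)$ for $\xi=\la+\rho$. Since $b=d_\al$ and $a+b=d_\al\xi_\al$, this is (\ref{D}) on a Zariski dense set.
\end{proof}

For $\mathfrak{sl}_2$, the scalar $\exp D_1(\xi)$ is the quotient of the entries of $Q$ at two standard tableaux which differ by an adjacent transposition, with axial distance $d=\xi_\al$. By \cite{M1}, \S4.5, this quotient is Marin's $\chi_d$. This justifies the expression of $\chi_d$ in the introduction. The substitution $h\mapsto2h$ arises because $t_{ij}$ acts in \cite{M1} by twice a transposition.

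\subsection{Determinants}
We now prove Theorem A. By Lemmas \ref{poly} and \ref{level} and Proposition \ref{model}, each coefficient of $\tau-dF_\vp$ satisfies the hypotheses of Proposition \ref{unique}. Hence
$$\tau=d\hat z+d\hat u-\sum_j\vp(j)\,dJ_j,$$
where $z$ and $u$ are series in $h$ without constant term, with polynomial coefficients. Put $\eta(\la)=(z+u)(\la+\rho)$. The coefficient of $[\nu]$ in $\tau([\la],[\mu])$ is
$$
\dim H_{\la\mu}^\nu\cdot\big(\eta(\nu)-\eta(\la)-\eta(\mu)\big)+\sum_je_j(\la,\mu,\nu)\log\Gamma_j(g).
$$
Let $\Omega_{\la\mu}^\nu(g)$ be the operators obtained from $\Omega_g$ by rescaling by $-\eta$. They satisfy (ii), and they satisfy (i) by Lemma \ref{twist}.

By the same lemma, the families $\Omega_{\la\mu}^\nu(g)\Omega_{\la\mu}^\nu(g')$ and $\Omega_{\la\mu}^\nu(gg')$ differ by scalars in $1+h\kk[[h]]$. They have the same determinants, because the $\Gamma_j$ are characters. Since $1+h\kk[[h]]$ is torsion-free, they are equal. So the $\Omega_{\la\mu}^\nu$ are representations. \qed

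\section{Characters}

\subsection{Monomials in the $\chi_d$}

\begin{lemma}\label{sums}
We have $\sum_je_j(\la,\mu,\nu)=0$ and
$$\sum_jj\,e_j(\la,\mu,\nu)=(\la+\mu-\nu,\rho)\dim H_{\la\mu}^\nu.$$
\end{lemma}

\begin{proof}
With $\xi=\la+\rho$ we have $[\la-k\al]=-[\la-(\xi_\al-k)\al]$. So $\sum_jJ_j=0$, which gives the first identity. For the second, take $\vp(s)=s$ in Proposition \ref{model}. Then $u(\xi)=(\xi,\rho)$ and the polynomials (\ref{coeff}) are constant. By 3.1, $dF_\vp(a,b)=-(\rho,\rho)ab$. Now compare the coefficients of $[\nu]$.
\end{proof}

Under the hypothesis of Theorem B, Theorem A shows that $Q$ is diagonal with entries $\chi_T$. Write $\chi_T/\chi_{T'}=\prod\Gamma_j^{n_j}$, with the exponents given by Theorem A. Lemma \ref{sums} gives $\sum n_j=\sum jn_j=0$. Summing twice by parts,
$$
\chi_T/\chi_{T'}=\prod_{d\geq2}\chi_d^{\,-\sum_{j>d}(j-d)n_j}.
$$

Let $R_0$ be an aggregating GT-rigid subrepresentation of $R$, and let $\mathcal A$ be the $K$-span of $R(B_n)$. The operator $(g.R)(\sigma_i)$ is the conjugate of $R(\sigma_i)$ by the series $g$ evaluated at logarithms of images of pure braids (\cite{M1}, \S2.4). It lies in $\mathcal A$, which is $h$-adically closed. So $\mathcal A$ is stable under conjugation by $Q(g)$. As a representation of $GT_1(\kk)$ it is a sum of characters $\chi_T/\chi_{T'}$. The restriction $\mathcal A\to\End(R_0)$ is onto by Burnside's theorem, and it sends $(g.R)(\sigma)$ to $(g.R_0)(\sigma)$. It therefore intertwines the conjugations by $Q$ and by $Q_{R_0}$. The rigidity characters of $R_0$ are quotients of diagonal entries of $Q_{R_0}$. They occur in $\End(R_0)$, so they are among the $\chi_T/\chi_{T'}$.

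\subsection{Minuscule modules and other examples}
Suppose that $\ga=\nu-\la$ is the only weight of $V_\mu$ with $[\la+\ga]=\pm[\nu]$. Put $\xi=\la+\rho$ and $\vp(s)=\log\Gamma_g(hs)$. Removing from (\ref{coeff}) the contribution of $d\hat u$, we find
\begin{multline}\label{explicit}
\log\det\Omega_{\la\mu}^\nu(g)=\sum_{\al>0}\sum_{k\geq1}m_\mu(\ga+k\al)\big(\vp_\al(\xi_\al+\ga_\al+k)-\vp_\al(\xi_\al-k)\big)\\
+\Big(\text{coefficient of }e^\ga\text{ in }\sum_j\vp(j)J_j[\mu]\Big).
\end{multline}

If $\mu$ is minuscule, every $[\la+\ga]$ with $\la+\ga$ not dominant is zero, so (\ref{explicit}) applies. We have $J_j[\mu]=0$ by 2.2. For $k\geq1$, $\ga+k\al$ is a weight exactly when $k=1$ and $\ga_\al=-1$. This gives the last formula of Theorem B, whose proof is now complete.

For $\mathfrak{sl}_2$, with the weights identified with integers and $0\leq l\leq\min(\la,\mu)$, formula (\ref{explicit}) gives
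$$
\Omega_{\la\mu}^{\la+\mu-2l}=\prod_{k=1}^l\frac{\Gamma_k\,\Gamma_{\la+\mu-2l+1+k}}{\Gamma_{\la+1-k}\,\Gamma_{\mu+1-k}}.
$$
For $\mathfrak{sl}_3$ and $\la=\mu=\nu=\rho$, the multiplicity is $2$, and it gives $\det\Omega_{\rho\rho}^\rho=\Gamma_5/\Gamma_1$.

\subsection{The Birman-Wenzl-Murakami algebra}
Let $N$ be an indeterminate. Let $t_{ij}$ act on an irreducible module of the Brauer algebra with parameter $N$ as the transposition $(ij)$ minus the corresponding contraction. The associated $R$ are the irreducible representations of the generic BMW algebra. They have a basis indexed by the up-down tableaux $T$, that is, the sequences of partitions starting from a single box in which each step adds or removes one box. This basis diagonalizes the $Y_i$. The eigenvalue is $c$ when a box of content $c$ is added, and $1-N-c$ when it is removed \cite{Na}. We put $\mathrm B_j=\Gamma_j/\Gamma_{j-1}$, where $j$ may now depend on $N$.

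\begin{prop}\label{bmw}
The projective representation $Q_R$ is the class of the diagonal matrix whose entry at $T$ is the product of the following characters over the steps of $T$. Let $\la$ be the partition before the step, and $p$ its number of rows. Adding a box to row $i$ contributes
$$\prod_{k<i}\mathrm B_{\la_k-\la_i+i-k}.$$
Removing a box from row $i$ contributes
$$
\mathrm B_{\la_i-i+N/2}\;\frac{\Gamma_{\la_i-i+N-p-1}}{\Gamma_{\la_i-i+p}}\prod_{i<k\leq p}\mathrm B_{\la_i-\la_k+k-i}\prod_{k\leq p,\ k\neq i}\mathrm B_{\la_i+\la_k+N-i-k}.
$$
\end{prop}

\begin{proof}
First let $N=2r$ be a large even integer. By Brauer's duality, the module is $\Hom(V_\nu,V^{\otimes n})$, where $V$ is the vector representation of $\mathfrak{so}_N$. The tableaux are the paths. The module $V$ is minuscule with weights $\pm\epsilon_i$, and $(\la+\rho,\epsilon_i)=\la_i+r-i$.

For $\ga=\epsilon_i$ the roots occurring in Theorem B are the $\epsilon_k-\epsilon_i$, $k<i$. For $\ga=-\epsilon_i$ they are the $\epsilon_i-\epsilon_k$, $k>i$, and the $\epsilon_i+\epsilon_k$, $k\neq i$. In the second case, the factors with $p<k\leq r$ telescope to
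$$
\frac{\Gamma_{\la_i-i+r}}{\Gamma_{\la_i-i+p}}\cdot\frac{\Gamma_{\la_i-i+N-p-1}}{\Gamma_{\la_i-i+r-1}}.
$$
This gives the stated formulas for such $N$.

The eigenvalues of the $Y_i$ separate the tableaux, so the matrices of the Brauer algebra in this basis are rational in $N$. In each degree in $h$, the relation $g.R=Q(g)^{-1}R\,Q(g)$ is then an identity between rational functions of $N$. It holds for infinitely many values, hence identically.
\end{proof}

For $n=3$ and $\nu=(1)$, the three tableaux pass through $(2)$, $\emptyset$ and $(1,1)$. The successive quotients of their characters are
$$
\frac{\mathrm B_2\,\mathrm B_{N/2}}{\mathrm B_{N/2+1}\,\mathrm B_{N-1}}\qquad\text{and}\qquad
\frac{\mathrm B_2\,\mathrm B_{N/2-1}\,\mathrm B_{N-1}}{\mathrm B_{N/2}\,\mathrm B_{N-2}\,\mathrm B_{N-3}}.
$$
The example of \cite{M1}, \S3.5, corresponds to $N=4v/(v+3)$ and $h\mapsto(v+3)h/4$. With $(g|x^2y)=-a$, the coefficients of $h^3$ in these two quotients become $-av(v^2-9)/8$ and $a(v+9)(v^2-9)/16$. These are the values computed there directly.

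\subsection{Even associators and Soul\'e characters}
Under the hypothesis of Theorem B, $Q(g)$ depends only on $\Gamma_g$. So the matrices of $R$ depend on $\Phi$ only through $\vp_\Phi$, and all even associators give the same matrices. Those of the KZ associator are obtained from them by conjugating by $Q(g)$, where
$$\log\Gamma_g(s)=\sum_{n\geq3\text{ odd}}\frac{\zeta(n)}n\Big(\frac s{2\pi\mathrm i}\Big)^n.$$

Now let $\kk=\mathbb Q_l$, and let $\sigma$ belong to the absolute Galois group of $\mathbb Q(\mu_{l^\infty})$. Denote by $\kappa_m^*$ the normalized Soul\'e characters. In the conventions of \cite{M1}, \S2.7, Ihara's formula \cite{Ih} reads $\log\Gamma_\sigma(s)=\sum\kappa_m^*(\sigma)s^m/m!$, summed over the odd $m\geq3$. Hence, for every $\g$,
$$
\log\det\Omega_{\la\mu}^\nu(\sigma)=\sum_{m\geq3\text{ odd}}\Big(\sum_je_j(\la,\mu,\nu)\,j^m\Big)\kappa_m^*(\sigma)\frac{h^m}{m!}.
$$
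Moreover Ihara's series $\psi(X,Y)=\Gamma_\sigma(X+Y)/(\Gamma_\sigma(X)\Gamma_\sigma(Y))$ is a unit of $\mathbb Z_l[[e^X-1,e^Y-1]]$, and $\chi_d(\sigma)=\psi((d-1)h,h)/\psi(dh,h)$. So the quotients $\chi_T/\chi_{T'}$ of Theorem B take their values on this Galois group in $\mathbb Z_l[[e^h-1]]^\times$.

\section{Appendix: Computations in type $G_2$}

The weights of $V_{\om_1}$ are $0$ and the short roots, all of multiplicity $1$. The module $V_{\om_2}$ is the adjoint one. Let $\xi=n\om_2+\rho$ and $y=n+1$. The values $\xi_\beta$ are $1$, $3y+1$, $3y+2$ for the short roots $\beta=\al_1$, $\al_1+\al_2$, $2\al_1+\al_2$.

If $\ga$ is a short root and $\xi+\ga\in W\xi$, equality of norms forces $\xi_\ga=-1$, that is $\ga=-\al_1$. Hence $[n\om_2]$ occurs in $[n\om_2][\om_1]$ with multiplicity $1-1=0$. By (\ref{pieri}), condition (G) reads
\begin{equation}\label{G}
p_{\om_1,0}(\xi)-p_{\om_1,-\al_1}(\xi)=0\qquad(n\geq0).
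\end{equation}

\subsection{Condition (G) for the Jantzen cocycles}
We evaluate (\ref{coeff}) up to terms independent of $y$. For $\ga=0$, the short roots $\al_1+\al_2$ and $2\al_1+\al_2$ contribute
$$\vp(3y+2)-\vp(3y)+\vp(3y+3)-\vp(3y+1).$$
For $\ga=-\al_1$ we have $\xi+\ga=s_{\al_1}\xi$, so $u(\xi+\ga)-u(\xi)=-\vp(1)$. Apart from $\al_1$, two roots contribute to the double sum. The short root $2\al_1+\al_2$ gives $\vp(3y+2)-\vp(3y+1)$. The long root $\beta=3\al_1+\al_2$, for which $\xi_\beta=y+1$ and $d_\beta=3$, gives $\vp(3y+3)-\vp(3y)$.

The two totals agree, so the left-hand side of (\ref{G}) is independent of $n$. For $n=0$ it is the coefficient of $[0]$ in $dF_\vp(1,[\om_1])=-u(\rho)[\om_1]$, which is zero.

\subsection{End of the proof of Proposition \ref{unique}}
Here $m=2$. After Step 2, the coefficients of $\bar E_1$ and $\bar E_2$ at the extremal weights vanish. So $\bar E_1$ is reduced to its coefficient of $e^0$, a $W$-invariant quadratic form $c\,(\xi,\xi)$. The coefficient of $n^2$ in (\ref{G}) is $c\,(\om_2,\om_2)$. Hence $\bar E_1=0$, and (\ref{closed}) gives $\nabla_1\bar E_2=0$.

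Write $\bar E_2=b_0+\sum b_\ga e^\ga$, where $\ga$ runs over the short roots. The coefficient of $e^{2\ga}$ in $\nabla_1\bar E_2$ is $\partial_\ga b_\ga$. Thus $b_\ga=c_\ga\ell_\ga^2$, where $\ell_\ga$ is a nonzero linear form vanishing on $\ga$. If $\ga$ and $\ga'$ are adjacent short roots, the coefficient of $e^{\ga+\ga'}$ is
$$
\partial_{\ga'}b_\ga+\partial_\ga b_{\ga'}=2c_\ga\ell_\ga(\ga')\,\ell_\ga+2c_{\ga'}\ell_{\ga'}(\ga)\,\ell_{\ga'}.
$$
The forms $\ell_\ga$ and $\ell_{\ga'}$ are independent, so all the $c_\ga$ vanish. Then $\partial_\ga b_0=0$ for every short root $\ga$, and $b_0=0$. Hence $\bar E_2=0$, and $G=0$ by (\ref{pot}).

\begin{thebibliography}{MTV}
\bibitem[BF]{BF} P. Belkale, N. Fakhruddin, \emph{Weights of KZ motives and quantum groups}, arXiv:2610.26774.
\bibitem[BFM]{BFM} P. Belkale, N. Fakhruddin, S. Mukhopadhyay, \emph{Motivic factorisation of KZ local systems and deformations of representation and fusion rings}, arXiv:2309.16993.
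\bibitem[D1]{D1} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990), 1419--1457.
\bibitem[D2]{D2} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991), 829--860.
\bibitem[En]{En} B. Enriquez, \emph{On the Drinfeld generators of $\mathfrak{grt}_1(\mathbf k)$ and $\Gamma$-functions for associators}, Math. Res. Lett. 13 (2006); arXiv:math/0502084.
\bibitem[Fu]{Fu} H. Furusho, \emph{The $\ell$-adic hypergeometric function and associators}, arXiv:2107.04733.
\bibitem[Ih]{Ih} Y. Ihara, \emph{Braids, Galois groups, and some arithmetic functions}, Proc. ICM Kyoto 1990, 99--120.
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[LM]{LM} T. Q. T. Le, J. Murakami, \emph{The universal Vassiliev-Kontsevich invariant for framed oriented links}, Compositio Math. 102 (1996), 41--64.
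\bibitem[M1]{M1} I. Marin, \emph{Caract\`eres de rigidit\'e du groupe de Grothendieck-Teichm\"uller}, Compositio Math. 142 (2006); arXiv:math/0502117.
\bibitem[M2]{M2} I. Marin, \emph{Characters of the Grothendieck-Teichm\"uller group through rigidity of the Burau representation}, arXiv:0801.2507.
\bibitem[MTV]{MTV} Y. Markov, V. Tarasov, A. Varchenko, \emph{The determinant of a hypergeometric period matrix}, arXiv:alg-geom/9709017.
\bibitem[MV]{MV} Y. Markov, A. Varchenko, \emph{Hypergeometric solutions of trigonometric KZ equations satisfy dynamical difference equations}, arXiv:math/0103226.
\bibitem[Na]{Na} M. Nazarov, \emph{Young's orthogonal form for Brauer's centralizer algebra}, J. Algebra 182 (1996), 664--693.
\bibitem[OA]{OA} OpenAI, \emph{The Deligne-Drinfeld conjecture}, preprint, 2026.
\bibitem[Wi]{Wi} T. Willwacher, \emph{The Deligne-Drinfeld conjecture after OpenAI}, arXiv:2610.15592.
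\end{thebibliography}

\end{document}
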